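\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}
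\title[Multiple Bernoulli series and unique sinks]{Multiple Bernoulli series, unique sinks, and a classification of decomposition formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which choices of topes and polarizations decompose a multiple Bernoulli series in the manner of Boysal and Vergne. If every direction in the list of vectors occurs at least twice, the formula holds if and only if each admissible cone has exactly one sink. This hypothesis on the list is sharp. We also give decompositions with prescribed topes, with prescribed polarizations, and along a vector field, and we prove the same criterion for Verlinde sums.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\Lambda$ be a lattice in a real vector space $V$, let $\Gamma$ be the dual lattice in $U=V^*$, and let $\Phi$ be a list of nonzero vectors of $\Lambda\otimes\Q$ spanning $V$. The \emph{multiple Bernoulli series} of $(\Phi,\Lambda)$ is the periodic distribution
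\[
\B(\Phi,\Lambda)=\sum_{\gamma\in\Gamma_{\reg}(\Phi)}
\frac{e^{2i\pi\la\gamma,v\ra}}{\prod_{\phi\in\Phi}2i\pi\la\gamma,\phi\ra}\,dv .
\]
Here $\Gamma_{\reg}(\Phi)$ consists of the $\gamma\in\Gamma$ that vanish on no element of $\Phi$, and $dv$ gives covolume $1$ to $\Lambda$. In dimension one this is a periodized Bernoulli polynomial, up to a constant. For the positive coroots of a compact group, each taken $2g-1$ times, it is Witten's expression for the volumes of moduli spaces of flat connections in genus $g$ \cite{Wi}. Szenes computed these series by iterated residues \cite{Sz1}.

\medskip

Boysal and Vergne \cite{BV} wrote $\B(\Phi,\Lambda)$ as a superposition of simple pieces, which we now describe. A \emph{flat} is an affine space $\fa=\lambda+\fs$, where $\lambda\in\Lambda$ and $\fs$ is spanned by elements of $\Phi$. A \emph{tope} of $\fa$ is a component of what remains of $\fa$ once the smaller flats inside it are removed. A \emph{chamber} is a component of the set of $u\in\fs^\perp$ that vanish on no element of $\Phi\setminus\fs$. We call a pair $\kappa=(\tau,c)$, made of a tope and a chamber, a \emph{cell} on $\fa$. It carries the distribution
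\[
\A(\kappa)=\Ber(\tau)*T(\Phi\setminus\fs,c),
\]
the convolution of a Bernoulli polynomial on $\fa$ with a multispline polarized by $c$. The support of $\A(\kappa)$ is a polyhedral cone $S(\kappa)$.

A \emph{selection} is a choice of one cell $(\tau_\fa,c_\fa)$ on each flat. The main theorem of \cite{BV} is the equality
\begin{equation}\label{E:main}
\B(\Phi,\Lambda)=\sum_\fa\A(\tau_\fa,c_\fa)
\end{equation}
for the selection obtained by projecting a generic point $\beta$ orthogonally on each flat.

This formula is modelled on Paradan's localization \cite{Pa} and on its versions for partition functions \cite{DPV,SV}. Loizides \cite{Lo} placed it in the geometry of Hamiltonian loop group spaces, and Loizides and Meinrenken \cite{LM} proved its analogue for Verlinde sums. Both use a scalar product. Two other works allow more freedom in neighbouring settings. Harada and Karshon \cite{HK} localize Duistermaat--Heckman distributions by means of a general taming map. De Concini, Procesi and Vergne \cite{DPV} decompose partition functions with respect to arbitrary chambers. As far as we know, no necessary and sufficient condition for \eqref{E:main} has been given.

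\medskip

Our aim is to give such a condition. An \emph{admissible cone} is a set $C=\lambda+\cone(X)$ with $\lambda\in\Lambda$ and $X\subset\pm\Phi$. It is \emph{simplicial} if $X$ is linearly independent. We say that a cell $\kappa=(\tau,c)$ is a \emph{sink} of $C$ if
\[
\tau\subset C\subset S(\kappa).
\]
The \emph{multiplicity} of a line $\R\phi$, $\phi\in\Phi$, is the number of elements of $\Phi$ on it.

\begin{theorem}\label{T:main}
\textup{(a)} If each simplicial admissible cone has exactly one sink among the cells of a selection, then the sum in \eqref{E:main} is locally finite and \eqref{E:main} holds.

\textup{(b)} Suppose that every line of $\Phi$ has multiplicity at least two. If a selection satisfies \eqref{E:main}, with a locally finite sum, then each admissible cone has exactly one sink among its cells.

\textup{(c)} If some line of $\Phi$ has multiplicity one, then \eqref{E:main} holds for a selection that contains no sink of some simplicial admissible cone.
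\end{theorem}

In the situation of \cite{BV}, the condition in (a) says that a closed convex cone has exactly one point nearest to $\beta$. Parts (a) and (b) describe all the formulae \eqref{E:main} for Witten's volumes in every genus $g\ge2$, and the answer does not depend on $g$. Part (b) rests on a positivity argument, which uses the signs of the M\"obius function of $\Phi$.

We also allow several cells on a flat, with real coefficients $n(\kappa)$. Let $n_\beta$ be the indicator function of the selection of \cite{BV}, and let $\Phi^k$ be the list $\Phi$ repeated $k$ times. Cells, admissible cones and sinks are the same for $\Phi$ and for $\Phi^k$.

\begin{theorem}\label{T:weights}
Suppose that the sets $S(\kappa)$ with $n(\kappa)\ne0$ form a locally finite family. The following conditions are equivalent.

\textup{(a)} For each simplicial admissible cone, the sum of $n$ over its sinks is $1$.

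\textup{(b)} $n-n_\beta$ is a locally finite combination of wall crossing relations.

\textup{(c)} The formula $\B=\sum_\kappa n(\kappa)\A(\kappa)$ holds for infinitely many of the lists $\Phi^k$.

Under these conditions the formula holds for every list having the same lines as $\Phi$, and also for the affine Bernoulli series and the Verlinde sums of these lists.
\end{theorem}

No single list can replace the infinite family in (c); see Remark \ref{R:single}. For a single list with a line of multiplicity one, we describe the solutions of \eqref{E:main} only through the linear equations of Proposition \ref{P:reduce}.

\medskip

Section \ref{S:recall} recalls what we need from \cite{BV}. Sections \ref{S:sinks} and \ref{S:relations} are combinatorial. In Section \ref{S:decomp} we prove sufficiency and construct new decompositions, with arbitrary topes, with prescribed chambers, or along a vector field. Section \ref{S:converse} proves necessity, and Section \ref{S:verlinde} treats Verlinde sums.

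The word sink is borrowed from the unique sink orientations of cubes \cite{SW}. Our count of sinks is a polyhedral Morse index in the sense of Banchoff \cite{Ban}. Its invariance under wall crossing was suggested by Kashiwara's index theorem for characteristic cycles \cite[Chapter IX]{KS}, which we do not use.

\section*{List of Notations}
\[
\begin{array}{ll}
r&\text{the dimension of $V$.}\\
\fa,\fa',\fb&\text{flats; $\fs$ and $\fs'$ are the directions of $\fa$ and $\fa'$.}\\
d\fa&\text{Lebesgue measure on $\fa$, normalized by $\Lambda\cap\fs$.}\\
\Phi\cap\fs,\ \Phi\setminus\fs&\text{the sublists of vectors inside and outside $\fs$.}\\
\partial_\Psi&\text{the product of the derivatives $\partial_\phi$, $\phi\in\Psi$.}\\
\mu(\fs)&\text{the M\"obius function (Section \ref{S:recall}).}\\
n,\ \ind_n&\text{a weight and its index (Definition \ref{D:weight}).}\\
\equiv&\text{congruence of weights (Section \ref{S:relations}).}\\
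B_k(t)&\text{Bernoulli polynomials: $\sum_k B_k(t)y^k/k!=ye^{ty}/(e^y-1)$.}
\end{array}
\]

\section{Multiple Bernoulli series and multisplines}\label{S:recall}

Subspaces spanned by elements of $\Phi$, including $\{0\}$, are called \emph{admissible}. Since they are rational, a compact set meets finitely many flats. Topes are bounded. The only tope of a point is the point itself, and the only chamber of $V$ is $\{0\}$. We lose nothing by assuming that $\Phi$ spans $V$: otherwise all our formulae split over the translates by $\Lambda$ of the span of $\Phi$.

Let $\tau$ be a tope of $\fa=\lambda+\fs$. The translate by $\lambda$ of $\B(\Phi\cap\fs,\Lambda\cap\fs)$ agrees on $\tau$ with a polynomial density on $\fa$ \cite[\S5]{BV}. We denote this density by $\Ber(\tau)$ and regard it as a distribution on $V$.

Let $H(\phi)$ be the measure $f\mapsto\int_0^\infty f(t\phi)\,dt$. Suppose that $u\in U$ vanishes on no element of a list $\Psi$. The multispline $T(\Psi,u)$ is the convolution, over $\phi\in\Psi$, of $H(\phi)$ if $\la u,\phi\ra>0$ and of $-H(-\phi)$ if $\la u,\phi\ra<0$. It satisfies $\partial_\Psi T(\Psi,u)=\delta_0$. For $\Psi=\Phi\setminus\fs$ it depends only on the chamber $c$ containing $u$. For a cell $\kappa=(\tau,c)$ on $\fa$ we put
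\[
S(\kappa)=S(\fa,c)=\fa+\cone\{\phi\in\pm\Phi\mid\la c,\phi\ra>0\}.
\]
This is an admissible cone. For $x\in\fa$, the dual of the cone $S(\fa,c)-x$ is the closure of $c$.

\begin{definition}
A \emph{crossing} consists of flats $\fa\subset\fa'$ with $\dim\fa'=\dim\fa+1$, a point $x\in\fa$ lying on no other flat properly contained in $\fa'$, and a form $e\in\fs^\perp$ that is nonzero on $\fs'$. We then write $\tau$ for the tope of $\fa$ containing $x$. We write $\tau'_\pm$ for the topes of $\fa'$ containing the points $v\in\fa'$ near $x$ with $\pm\la e,v-x\ra>0$.
\end{definition}

Choose a scalar product and use it to identify $U$ with $V$. Let $\beta_\fa$ be the orthogonal projection of $\beta\in V$ on $\fa$. For $\beta$ outside a countable union of hyperplanes, each $\beta_\fa$ lies in a tope of $\fa$ and each $\beta_\fa-\beta$ lies in a chamber. The resulting cells form the selection $n_\beta$. The set $S(\kappa)$ selected on $\fa$ is at distance $\|\beta_\fa-\beta\|$ from $\beta$, so these sets form a locally finite family.

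\begin{theorem}[{Boysal--Vergne \cite[\S7, \S9]{BV}}]\label{T:BV}
For a crossing, with $\Psi=(\Phi\cap\fs')\setminus\fs$, we have
\begin{equation}\label{E:wall}
\Ber(\tau'_+)-\Ber(\tau'_-)=\Ber(\tau)*\bigl(T(\Psi,e)-T(\Psi,-e)\bigr).
\end{equation}
Moreover, \eqref{E:main} holds for the selection $n_\beta$.
\end{theorem}

The \emph{affine} series depends on complex numbers $z_\phi$. One replaces $\la\gamma,\phi\ra$ by $\la\gamma,\phi\ra+z_\phi$ in the denominators, omitting the terms where one of these vanishes. One also inserts the factor $e^{-2i\pi tz_\phi}$ at the point $t\phi$ in the measures $H(\phi)$ and $-H(-\phi)$. Then $\Ber(\tau)$ is an exponential polynomial, and Theorem \ref{T:BV} remains true \cite[\S8, \S9]{BV}. We take $z_\phi=0$ unless the affine case is mentioned.

Let $\mu(\fs)=\mu(\{0\},\fs)$ be the M\"obius function of the lattice of admissible subspaces. By Rota's theorem \cite{Ro}, $(-1)^{\dim\fs}\mu(\fs)>0$. The admissible subspaces annihilated by $\gamma\in\Gamma$ form an interval of this lattice, reduced to $\{0\}$ exactly when $\gamma$ is regular. Hence
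\begin{equation}\label{E:mobius}
1_{\Gamma_{\reg}(\Phi)}=\sum_\fs\mu(\fs)\,1_{\Gamma\cap\fs^\perp}.
\end{equation}
The Poisson formula then gives
\begin{equation}\label{E:dphi}
\partial_\Phi\B(\Phi,\Lambda)=\sum_\fa\mu(\fs)\,d\fa .
\end{equation}
Applied to $\Phi\cap\fs$, this shows that $\partial_{\Phi\cap\fs}\Ber(\tau)=\mu(\fs)\,d\fa$. In particular $\Ber(\tau)\ne0$.

\begin{lemma}\label{L:unique}
\textup{(a)} If $p$ is a nonzero polynomial density on $\fa$, the support of $p*T(\Phi\setminus\fs,c)$ is $S(\fa,c)$.

\textup{(b)} Choose one chamber $c_\fa$ and one polynomial density $p_\fa$ for each flat. If the sum $\sum_\fa p_\fa*T(\Phi\setminus\fs,c_\fa)$ is locally finite and equal to zero, then every $p_\fa$ is zero.
\end{lemma}

\begin{proof}
(a) The convolution is supported in $S(\fa,c)$ and is polynomial in the direction $\fs$. Its part of top degree in that direction is the product of the top degree part of $p$ and the push-forward of the multispline to $V/\fs$. This push-forward is nonzero on the interior of its cone.

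(b) Suppose otherwise, and take $\fa$ of least dimension with $p_\fa\ne0$. Let $N$ be a ball around a point $x\in\fa$ that meets no other flat of direction $\fs$. Let $k$ exceed the degrees of the finitely many $p_\fb$ whose terms meet $N$, and apply $\partial_{\Phi\setminus\fs}^k$. If $p_\fb\neq0$ and the direction of $\fb$ is not $\fs$, this direction contains some $\phi\in\Phi\setminus\fs$, so the term of $\fb$ is annihilated on $N$. What remains on $N$ is $\partial_{\Phi\setminus\fs}^{k-1}p_\fa=0$.

Take $u\in c_\fa$, put $M=(k-1)|\Phi\setminus\fs|$, and test against $f(v)\la u,v-x\ra^M$ with $f\in C_c^\infty(N)$. We get $M!\prod_{\phi\in\Phi\setminus\fs}\la u,\phi\ra^{k-1}\int fp_\fa=0$. Thus $p_\fa=0$, a contradiction.
\end{proof}

\section{Cones and sinks}\label{S:sinks}

Each face of an admissible cone is an admissible cone, and its affine hull is a flat. Therefore an admissible cone contained in $\fa$ either contains a given tope of $\fa$ or is disjoint from it.

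\begin{lemma}\label{L:sink}
Let $C=\lambda+\cone(X)$ be admissible, let $\kappa=(\tau,c)$ be a cell on $\fa$, and let $x\in\tau$, $u\in c$. The following are equivalent:

\textup{(i)} $\kappa$ is a sink of $C$;

\textup{(ii)} $x\in C$, and the minimum of $u$ on $C$ is attained at $x$;

\textup{(iii)} $\tau\subset\lambda+\cone(X\cap\fs)$, and $c$ is positive on $X\setminus\fs$.
\end{lemma}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Assume (ii). Then $u\ge0$ on $X$, so $u>0$ on $X\setminus\fs$, and the minimum is attained exactly on $\lambda+\cone(X\cap\fs)$. This cone contains $x$, so it lies in $\fa$ and contains $\tau$.
\end{proof}

In particular, the sinks of $C$ lie on the finitely many flats through $\lambda$.

\begin{definition}\label{D:weight}
A \emph{weight} is a real function $n$ on the set of cells that is nonzero on finitely many cells of each flat. Its \emph{index} on an admissible cone $C$ is
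\[
\ind_n(C)=\sum_{\kappa\text{ sink of }C}n(\kappa).
\]
We call $n$ \emph{locally finite} if the sets $S(\kappa)$ with $n(\kappa)\ne0$ form a locally finite family. We then put $\A(n)=\sum_\kappa n(\kappa)\A(\kappa)$.
\end{definition}

We identify a selection with its indicator function, and we write $[\tau,c]$ for the indicator function of a cell. By Lemma \ref{L:unique}(a), the sum in \eqref{E:main} is locally finite exactly when the selection is a locally finite weight.

\begin{lemma}\label{L:simplicial}
If $\ind_n$ takes the same value on all simplicial admissible cones, it takes this value on all admissible cones.
\end{lemma}

\begin{proof}
Let $\chi$ be the Euler valuation. It is the linear form on the span of the indicator functions of closed convex polyhedra that equals $1$ on the nonempty ones \cite[\S I.7]{Bar}. Fix $x$ and $u$, and for $f$ in this span put $f_x(w)=\lim_{\epsilon\to0^+}f(x+\epsilon w)$. The linear form
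\[
f\longmapsto f(x)-\chi\bigl(f_x\cdot1_{\{u=-1\}}\bigr)
\]
equals $1$ on $1_C$ if condition (ii) of Lemma \ref{L:sink} holds, and $0$ otherwise. So $\ind_n(C)$ depends linearly on $1_C$.

Now triangulate $\cone(X)$ by cones generated by elements of $X$. By inclusion and exclusion, $1_C$ is a combination of indicator functions of simplicial admissible cones with apex $\lambda$. Evaluation at $\lambda$ shows that the coefficients add up to $1$.
\end{proof}

\begin{lemma}\label{L:beta}
The selection $n_\beta$ has index $1$ on every admissible cone.
\end{lemma}

\begin{proof}
By Lemma \ref{L:sink}(ii), the cell selected on $\fa$ is a sink of $C$ if and only if $\beta_\fa$ is the point $x$ of $C$ nearest to $\beta$. We have $x=\beta_\fa$ when $\fa$ is the affine hull of the smallest face of $C$ containing $x$. No other flat has this property, since $\Phi\cap\fs$ is the sublist of $\Phi$ orthogonal to $\beta_\fa-\beta$.
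\end{proof}

\section{Wall crossing relations}\label{S:relations}

Consider a crossing and a chamber $c'$ for $\fa'$. Let $c_\pm$ be the chamber for $\fa$ that has the signs of $c'$ on $\Phi\setminus\fs'$ and those of $\pm e$ on $(\Phi\cap\fs')\setminus\fs$. It contains $u'\pm\epsilon e$ for $u'\in c'$ and small $\epsilon>0$.

\begin{definition}
The \emph{wall crossing relation} attached to these data is the weight
\[
\rho=[\tau'_+,c']-[\tau'_-,c']-[\tau,c_+]+[\tau,c_-].
\]
We put $S(\rho)=S(\fa',c')$. This set contains $S(\kappa)$ for the four cells $\kappa$ of $\rho$.
\end{definition}

For locally finite weights, we write $n\equiv n'$ if $n-n'=\sum_it_i\rho_i$, where the $t_i$ are real and the sets $S(\rho_i)$ form a locally finite family.

\begin{lemma}\label{L:relation}
If $n\equiv n'$, then $\ind_n=\ind_{n'}$ and $\A(n)=\A(n')$. The second equality also holds in the affine case.
\end{lemma}

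\begin{proof}
By local finiteness it is enough to treat one relation $\rho$. Convolving \eqref{E:wall} with $T(\Phi\setminus\fs',c')$ gives $\A(\rho)=0$.

Let $C=\lambda+\cone(X)$. By Lemma \ref{L:sink}(iii), none of the four cells is a sink of $C$ unless $\lambda\in\fa'$ and $c'$ is positive on $X\setminus\fs'$. Assume both, and put $C'=\lambda+\cone(X\cap\fs')$. Then $(\tau'_\pm,c')$ is a sink of $C$ if and only if $\tau'_\pm\subset C'$. Also, $(\tau,c_\pm)$ is a sink of $C$ if and only if $x\in C'$ and $\pm e$ attains its minimum on $C'$ at $x$.

If $x\notin C'$, there are no sinks. If $x\in C'$, the smallest face of $C'$ containing $x$ spans $\fa$ or $\fa'$. So near $x$ the cone $C'$ coincides with $\fa'$, with $\fa$, or with one of the two closed halves of $\fa'$ bounded by $\fa$. In these cases the sinks are respectively the two cells on $\fa'$, the two cells on $\fa$, and two cells $(\tau'_\pm,c')$, $(\tau,c_\pm)$ with the same subscript. Each time $\ind_\rho(C)=0$.
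\end{proof}

A relation can be used in two ways: to move a tope, at the cost of cells on smaller flats, or to move a chamber, at the cost of cells on larger flats.

\begin{proposition}\label{P:normal}
Let $n$ be a locally finite weight.

\textup{(a)} Given any tope $\tau_\fa$ of each flat, $n$ is congruent to a locally finite weight carried by the cells $(\tau_\fa,c)$.

\textup{(b)} Given chambers $c_\fa$ such that the family $S(\fa,c_\fa)$ is locally finite, $n$ is congruent to a locally finite weight carried by the cells $(\tau,c_\fa)$.

If $n$ has integer values, so have the weights constructed.
\end{proposition}

\begin{proof}
(a) Let $\kappa=(\tau',c')$ be a cell on $\fa'$. A generic segment from $\tau'$ to $\tau_{\fa'}$ makes finitely many crossings. The corresponding relations all have $S(\rho)=S(\kappa)$. They replace $[\tau',c']$ by $[\tau_{\fa'},c']$ plus cells on smaller flats, whose sets $S$ lie in $S(\kappa)$. By induction on the dimension, $\kappa$ is brought to the required form by finitely many relations with $S(\rho)\subset S(\kappa)$. Doing this for every $\kappa$ with $n(\kappa)\ne0$ uses a locally finite family of relations.

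(b) Suppose that $n$ already has the required form on the flats of dimension less than $d$. Let $\kappa=(\tau,c)$ be a cell with $n(\kappa)\neq0$ on a flat $\fa$ of dimension $d$. Let $R(\kappa)$ be the distance from $0$ to $S(\fa,c)\cup S(\fa,c_\fa)$. Let $K$ be the closed ball of centre $0$ and radius $R(\kappa)/2$ if $R(\kappa)>0$, and the empty set otherwise. Choose $x\in\tau$ lying only on flats that contain $\fa$. The set
\[
O=\{u\in\fs^\perp\mid\la u,v-x\ra<0\text{ for all }v\in K\}
\]
is open and convex. By separation it meets the closures of $c$ and $c_\fa$, so it meets $c$ and $c_\fa$.

Join $c$ to $c_\fa$ by a generic segment in $O$. It crosses hyperplanes $(\fs')^\perp$ of $\fs^\perp$, with $\fs'=\fs+\R\phi$, one at a time. Each crossing point $u'$ lies in a chamber $c'$ for $\fa'=\fa+\fs'$. The relation attached to $\fa\subset\fa'$, $x$ and $c'$ has $S(\rho)\cap K=\emptyset$, because $u'\in O$. These relations replace $[\tau,c]$ by $[\tau,c_\fa]$ plus cells on flats of dimension $d+1$.

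By the two local finiteness assumptions, $R(\kappa)$ lies below any given bound for only finitely many $\kappa$. So the relations used for all the $\kappa$ form a locally finite family. We conclude by induction on $d$, since $V$ has only one chamber.
\end{proof}

Fix topes $\tau_\fa$. For cells $\kappa=(\tau_\fa,c)$ and $\kappa'=(\tau_{\fa'},c')$, write $\kappa\to\kappa'$ if $\kappa'\ne\kappa$ and $\kappa'$ is a sink of $S(\kappa)$. The generators of $S(\kappa)$ include $\pm\phi$ for all $\phi\in\Phi\cap\fs$. So Lemma \ref{L:sink}(iii) shows that a sink of $S(\kappa)$ lies on a flat containing $\fa$, and that it has chamber $c$ if it lies on $\fa$. Thus $\kappa\to\kappa'$ implies $\fa\subsetneq\fa'$. For a weight $n$ carried by the cells $(\tau_\fa,c)$, we have
\begin{equation}\label{E:triangular}
\ind_n(S(\kappa))=n(\kappa)+\sum_{\kappa\to\kappa'}n(\kappa').
\end{equation}
By descending induction on $\dim\fa$, such a weight is determined by its index, whether or not it is locally finite.

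\begin{theorem}\label{T:complete}
A locally finite weight $m$ satisfies $m\equiv0$ if and only if its index vanishes on all simplicial admissible cones.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{L:relation}. Conversely, the index vanishes on all admissible cones by Lemma \ref{L:simplicial}. By Proposition \ref{P:normal}(a), $m\equiv m'$ with $m'$ carried by one tope on each flat. Then $\ind_{m'}=0$, so $m'=0$ by \eqref{E:triangular}.
\end{proof}

\section{Decomposition formulae}\label{S:decomp}

Theorem \ref{T:complete} and Lemma \ref{L:beta} show that conditions (a) and (b) of Theorem \ref{T:weights} are equivalent. With Lemma \ref{L:relation} and Theorem \ref{T:BV}, they give the following.

\begin{theorem}\label{T:suff}
If a locally finite weight $n$ has index $1$ on every simplicial admissible cone, then $\B(\Phi,\Lambda)=\A(n)$. This holds also in the affine case.
\end{theorem}

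The hypothesis depends only on $\Lambda$ and on the lines of $\Phi$. We now give three sources of such weights.

\subsection{Prescribed topes}

\begin{theorem}\label{T:topes}
Choose any tope $\tau_\fa$ of each flat. Exactly one weight $n$ carried by the cells $(\tau_\fa,c)$ has index $1$ on all admissible cones. It is locally finite, so that $\B(\Phi,\Lambda)=\A(n)$. It is given by the finite sums
\begin{equation}\label{E:chains}
n(\kappa)=\sum_{j\ge0}(-1)^j\,\#\{\text{chains }\kappa=\kappa_0\to\kappa_1\to\dots\to\kappa_j\}.
\end{equation}
It is a selection if and only if these integers are all nonnegative.
\end{theorem}

\begin{example}
Let $\Lambda=\Z^2$, and let $\Phi$ consist of copies of $e_1$ and $e_2$. Take $\tau_V=(0,1)^2$. On the line $v_2=q$ take the tope $h_q<v_1<h_q+1$, and on the line $v_1=p$ take the tope $k_p<v_2<k_p+1$. The integers $h_q$ and $k_p$ are arbitrary. Formula \eqref{E:chains} polarizes each line away from $\tau_V$.

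Say that the horizontal tope is \emph{far} at $(p,q)$ if the line $v_1=p$ separates it from $\tau_V$, and define far vertical topes in the same way. Let $(\epsilon_1,\epsilon_2)$ be the quadrant at $(p,q)$ opposite to the one containing $\tau_V$. The weight at $(p,q)$ is
\[
\begin{array}{ll}
[\epsilon_1,\epsilon_2]&\text{if neither tope is far,}\\
{}[-\epsilon_1,\epsilon_2]&\text{if only the horizontal tope is far,}\\
{}[\epsilon_1,-\epsilon_2]&\text{if only the vertical tope is far,}\\
{}[-\epsilon_1,\epsilon_2]+[\epsilon_1,-\epsilon_2]-[\epsilon_1,\epsilon_2]&\text{if both are far.}
\end{array}
\]
So we obtain a selection exactly when the last case never occurs. This happens for $k_p=0$ and any sequence $h_q$. By contrast, for $n_\beta$ the integer $h_q$ is the integer part of an affine function of $q$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:topes}]
Proposition \ref{P:normal}(a), applied to $n_\beta$, gives a locally finite weight with the required properties. Uniqueness and \eqref{E:chains} follow by solving \eqref{E:triangular}. A flat $\fa$ is an admissible cone whose sinks are the cells on $\fa$. Hence $\sum_cn(\tau_\fa,c)=1$, which gives the last assertion.
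\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(a)}]
By Lemma \ref{L:simplicial}, the selection has index $1$ on all admissible cones. So it is the weight that Theorem \ref{T:topes} attaches to its topes.
\end{proof}

\subsection{Prescribed polarizations}

The next theorem is a periodic counterpart of the decomposition of De Concini, Procesi and Vergne \cite{DPV}.

\begin{theorem}
Choose a chamber $c_\fa$ for each flat. There is a locally finite decomposition
\[
\B(\Phi,\Lambda)=\sum_\fa p_\fa*T(\Phi\setminus\fs,c_\fa),
\]
with $p_\fa$ a polynomial density on $\fa$, if and only if the family $S(\fa,c_\fa)$ is locally finite. The $p_\fa$ are then unique. Each of them is an integer combination of the $\Ber(\tau)$, $\tau$ a tope of $\fa$, with coefficients that can be chosen independent of the multiplicities.
\end{theorem}

\begin{proof}
If the family is locally finite, apply Proposition \ref{P:normal}(b) to $n_\beta$. Uniqueness is Lemma \ref{L:unique}(b).

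Conversely, apply $\partial_\Phi$ to such a decomposition. By \eqref{E:dphi}, $\sum_\fa\partial_{\Phi\cap\fs}p_\fa=\sum_\fa\mu(\fs)\,d\fa$. The measures $d\fa$ are mutually singular, so no $p_\fa$ vanishes. By Lemma \ref{L:unique}(a), the supports of the terms are the sets $S(\fa,c_\fa)$.
\end{proof}

\subsection{Vector fields}

Let $\xi:V\to U$ be continuous. We call $\xi$ \emph{outward} if, for each compact set $K$, we have $\la\xi(x),x-y\ra>0$ for all $y\in K$ and all $x$ outside some compact set. A point $x\in\fa$ is \emph{critical} on $\fa$ if $\xi(x)\in\fs^\perp$.

Assume that on every flat each critical point $x$ is isolated and lies in a tope, and that $\xi(x)$ lies in a chamber. Let $\kappa(\fa,x)$ be the corresponding cell. Let $\deg(\fa,x)$ be the local degree at $x$ of the map $\fa\to\fs^*$ induced by $\xi$, computed in dual bases. It is $1$ when $\fa$ is a point.

\begin{theorem}
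If $\xi$ is outward, we have the locally finite decomposition
\[
\B(\Phi,\Lambda)=\sum_\fa\ \sum_{x\text{ critical on }\fa}\deg(\fa,x)\,\A(\kappa(\fa,x)).
\]
\end{theorem}

The field $\xi(x)=x-\beta$ gives the formula of \cite{BV}. One may also take the differential of a convex $C^1$ function tending to $+\infty$, or a field that is not a gradient. The field plays the role of the taming map of \cite{HK}. The degree computation below is standard in complementarity theory \cite{CPS}.

\begin{proof}
We have $\la\xi(x),y-x\ra\ge0$ for $y\in S(\kappa(\fa,x))$. So this set meets a compact set $K$ only if $x$ lies in a compact set depending on $K$. This leaves finitely many pairs $(\fa,x)$, and the weight defined by the sum is locally finite.

Let $C=\lambda+\cone(\phi_1,\dots,\phi_d)$ be simplicial. For $w\in\R^d$, write $w=w^+-w^-$ in positive and negative parts, and put
\[
x(w)=\lambda+\sum_jw_j^+\phi_j,\qquad F(w)_j=\la\xi(x(w)),\phi_j\ra-w_j^- .
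\]
Suppose $F(w)=0$, and let $J=\{j\mid w_j>0\}$. Then $x(w)$ is critical on the flat $\fa=\lambda+\sum_{j\in J}\R\phi_j$. Since $\xi(x(w))$ lies in a chamber, $w_j<0$ for $j\notin J$. By Lemma \ref{L:sink}, the zeros of $F$ correspond bijectively to the pairs $(\fa,x)$ for which $\kappa(\fa,x)$ is a sink of $C$. Near such a zero, $F$ has the form $(f(w_J),g(w_J)+w_{J^c})$, so its local degree is that of $f$, namely $\deg(\fa,x)$.

Now suppose that $(1-t)F(w)+tw=0$ with $0\le t\le1$, that is,
\[
(1-t)\la\xi(x(w)),\phi_j\ra+tw_j^+=w_j^-\quad\text{for all }j.
\]
Multiplying by $w_j^+$ and summing gives $(1-t)\la\xi(x(w)),x(w)-\lambda\ra+t|w^+|^2=0$. As $\xi$ is outward, $w^+$ is bounded independently of $t$, and then so is $w^-$. Hence $F$ has the same degree as the identity. The index on $C$ is therefore $1$, and Theorem \ref{T:suff} applies.
\end{proof}

\section{The converse}\label{S:converse}

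\subsection{Reduction to one flat}

Let $n$ be a locally finite weight, and let $c_\fa$ be the chambers selected by $n_\beta$. By Proposition \ref{P:normal}(b), $n-n_\beta\equiv m$ for a locally finite weight $m$ carried by the cells $(\tau,c_\fa)$. This construction does not involve the multiplicities. Put $m_\fa(\tau)=m(\tau,c_\fa)$. For a subset $Y$ of $\fa$, put $m_\fa(Y)=\sum_{\tau\subset Y}m_\fa(\tau)$.

\begin{proposition}\label{P:reduce}
\textup{(a)} We have $\A(n)=\B(\Phi,\Lambda)$ if and only if $\sum_\tau m_\fa(\tau)\Ber(\tau)=0$ for every flat $\fa$.

\textup{(b)} Suppose that $n$ has index $1$ on the admissible cones lying in flats properly contained in $\fa$. Then $\ind_n(C)=1+m_\fa(C)$ for every admissible cone $C\subset\fa$.
\end{proposition}

\begin{proof}
Since $\A(n)-\B(\Phi,\Lambda)=\A(m)$, part (a) follows from Lemma \ref{L:unique}(b).

For (b), we have $\ind_n(C)-1=\ind_m(C)=\sum_\fb m_\fb(C\cap\fb)$, the sum being over the flats with $C\subset S(\fb,c_\fb)$. For such a flat, $C\cap\fb$ is empty or is a face of $C$. If $C\subset\fa$, only flats $\fb\subset\fa$ contribute, and the term $\fb=\fa$ is $m_\fa(C)$. Using this formula for smaller flats, we see by induction on $\dim\fb$ that $m_\fb$ vanishes on the admissible cones in $\fb$ whenever $\fb\subsetneq\fa$. This proves (b).
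\end{proof}

It remains to study a single flat. After a translation, and after replacing $\Phi$ by $\Phi\cap\fs$, we may take it to be $V$. So let $m$ now be a real function with finite support on the topes of $V$. If $F$ is a generalized function that agrees with a polynomial $F^\tau$ on each tope $\tau$, put
\[
\la m,F\ra=\sum_\tau m(\tau)F^\tau .
\]
This polynomial depends linearly on $F$, and its formation commutes with differentiation. We identify distributions and generalized functions by means of $dv$.

Let $\sigma=[\phi_1,\dots,\phi_r]$ be a basis of $V$ made of lattice vectors on lines of $\Phi$. Let $t_i$ be the dual coordinates and $\square=\sum_i[0,1]\phi_i$. Let $\sigma^{\mathbf k}$ be the list containing each $\phi_i$ exactly $k_i\ge1$ times. For the lattice $\Z\sigma$, the series of $\sigma^{\mathbf k}$ is the product of the periodic functions $-B_{k_i}(t_i-[t_i])/k_i!$. Averaging over $\Lambda/\Z\sigma$ gives the series for $\Lambda$. Hence
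\begin{equation}\label{E:box}
\la m,\B(\sigma^{\mathbf k},\Lambda)\ra(v)=\frac1{[\Lambda:\Z\sigma]}\sum_{\lambda\in\Lambda}m(\lambda+\square)\prod_{i=1}^r\frac{-B_{k_i}(t_i(v-\lambda))}{k_i!}.
\end{equation}

\subsection{Selections}

The following lemma is the main step.

\begin{lemma}\label{L:rigid}
Suppose that every line of $\Phi$ has multiplicity at least two and that $\la m,\B(\Phi,\Lambda)\ra=0$. Suppose also that there is a point $x_0$, lying in a tope, such that $m(C)\ge0$ for all admissible cones $C$ containing $x_0$. Then $m(C)=0$ for all admissible cones $C$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $d\ge0$.

\smallskip
$(H_d)$ If $\fs$ is admissible of codimension $d$, and $X\subset\pm\Phi$ projects to a basis of $V/\fs$, then $m(\lambda+\fs+\cone(X))=0$ for all $\lambda\in\Lambda$.
\smallskip

Simplicial cones of dimension less than $r$ contain no tope of $V$. So $(H_r)$ and Lemma \ref{L:simplicial} will give the result.

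Assume $(H_{d'})$ for all $d'<d$. Let $I=[\phi_1,\dots,\phi_d]$ be linearly independent lattice vectors on lines of $\Phi$. By the hypothesis on multiplicities,
\[
G=\sum_{\gamma\in\Gamma_{\reg}(\Phi)}\frac{e^{2i\pi\la\gamma,v\ra}}{\prod_{i=1}^d(2i\pi\la\gamma,\phi_i\ra)^2}
\]
is a constant multiple of a derivative of $\B(\Phi,\Lambda)$. Hence $\la m,G\ra=0$. By \eqref{E:mobius}, $G=\sum_\fs\mu(\fs)F_\fs$, where $F_\fs$ is the same series summed over $\Gamma_{\reg}(I)\cap\fs^\perp$. Let $\bar I$ and $\bar\Lambda$ be the images of $I$ and $\Lambda$ in $V/\fs$. Then $F_\fs$ is the pull-back of $\B(\bar I^2,\bar\Lambda)$. There are three cases.

\smallskip
\emph{Some $\phi_i$ lies in $\fs$, or $\bar I$ does not span $V/\fs$.} In the first event $F_\fs=0$. In the second, $F_\fs$ is supported on the translates by $\Lambda$ of the proper admissible subspace spanned by $\fs$ and $I$. Either way $\la m,F_\fs\ra=0$.

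\smallskip
\emph{The vectors of $\bar I$ are nonzero and span $V/\fs$, and $\dim V/\fs<d$.} Each tope of $V$ projects into a tope of $(\bar I,\bar\Lambda)$. Push $m$ forward to a weight $\bar m$ on the cells of the flat $V/\fs$. By the induction hypothesis, $\bar m$ has index zero on the simplicial admissible cones of $V/\fs$. Theorem \ref{T:complete} and Lemma \ref{L:relation}, applied to the list $\bar I^2$, give $\A(\bar m)=0$. That is, $\la m,F_\fs\ra=0$.

\smallskip
\emph{$\bar I$ is a basis of $V/\fs$.} Let $t_1,\dots,t_d$ be the dual coordinates. For $\lambda\in\bar\Lambda$ and $\epsilon\in\{\pm1\}^d$, consider the admissible cone
\[
O(\lambda,\epsilon)=\{v\in V\mid\epsilon_it_i(v-\lambda)\ge0\text{ for all }i\}.
\]
If $\epsilon$ and $\epsilon'$ differ in one place, $m$ vanishes on $O(\lambda,\epsilon)\cup O(\lambda,\epsilon')$ by $(H_{d-1})$. Therefore
\[
m(O(\lambda,\epsilon))=\epsilon_1\cdots\epsilon_d\;a(\lambda)
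\]
for a function $a$ on $\bar\Lambda$. (A similar parity phenomenon occurs for the pseudo unique sink orientations of \cite{BG}.) When $\lambda$ is large, one of these orthants contains no tope of the support of $m$. So $a$ has finite support.

By inclusion and exclusion, the value of $m$ on the preimage of the box $\lambda+\sum_i[0,1]\bar\phi_i$ is $\sum_J(-1)^{|J|}a(\lambda+\sum_{j\in J}\bar\phi_j)$, where $J$ runs over the subsets of $\{1,\dots,d\}$. Insert this in \eqref{E:box}, written in $V/\fs$ with all $k_i=2$. Summing by parts with $B_2(t+1)-B_2(t)=2t$, we obtain
\[
\la m,F_\fs\ra(v)=\frac1{[\bar\Lambda:\Z\bar I]}\sum_{\lambda\in\bar\Lambda}a(\lambda)\prod_{i=1}^dt_i(v-\lambda).
\]
Evaluate at $x_0$. The numbers $t_i(x_0-\lambda)$ are nonzero because $x_0$ lies in a tope. If $O_\lambda$ is the orthant at $\lambda$ containing $x_0$, then
\[
a(\lambda)\prod_it_i(x_0-\lambda)=m(O_\lambda)\prod_i|t_i(x_0-\lambda)|\ge0 .
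\]

\smallskip
Thus $0=\la m,G\ra(x_0)=\sum_\fs\mu(\fs)\la m,F_\fs\ra(x_0)$, where only the subspaces of the third case contribute. They all have dimension $r-d$, so the numbers $\mu(\fs)$ are nonzero and of the same sign. Every term must vanish, and so $a=0$ for each such $\fs$. As $I$ was arbitrary, $(H_d)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(b)}]
Let $n$ be the selection. We show by induction on $\dim\fa$ that $n$ has index $1$ on the admissible cones $C\subset\fa$. By Proposition \ref{P:reduce}, we have $\sum_\tau m_\fa(\tau)\Ber(\tau)=0$ and $m_\fa(C)=\ind_n(C)-1$. Choose $x_0$ in the selected tope $\tau_\fa$. If $x_0\in C\subset\fa$, the cell selected on $\fa$ is a sink of $C$, so $m_\fa(C)\ge0$. Lemma \ref{L:rigid}, applied to $\Phi\cap\fs$, shows that $m_\fa$ vanishes on all admissible cones in $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(c)}]
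Let $\R\phi$ have multiplicity one. Let $c'$ be a chamber for this line, and let $u\in c'$. For large $t$, take a flat $\fa'$ of direction $\R\phi$ at bounded distance from $\beta+tu$. Let $\lambda_-$ and $\lambda_+$ be the endpoints of the tope of $\fa'$ containing $\beta_{\fa'}$, with $\lambda_+-\lambda_-\in\R_{>0}\phi$.

Since $\lambda_\pm-\beta=tu+O(1)$, the chamber $c_\pm$ that $n_\beta$ selects at $\lambda_\pm$ has the signs of $c'$ on $\Phi\setminus\R\phi$. It has the sign $\pm$ on $\phi$. Exchange these two chambers. The sum in \eqref{E:main} changes by
\[
(\delta_{\lambda_-}-\delta_{\lambda_+})*\bigl(H(\phi)+H(-\phi)\bigr)*T(\Phi\setminus\R\phi,c').
\]
This is zero, because $H(\phi)+H(-\phi)$ is invariant under translation along $\R\phi$. So the new selection satisfies \eqref{E:main}. It contains no sink of the half-line $\lambda_++\R_{\ge0}\phi$.
\end{proof}

\subsection{General weights}

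\begin{lemma}\label{L:many}
If $\la m,\B(\Phi^k,\Lambda)\ra=0$ for infinitely many $k$, then $m$ vanishes on all admissible cones.
\end{lemma}

\begin{proof}
Let $\sigma$ be as in \eqref{E:box}, and let $\Psi$ be the list of elements of $\Phi$ proportional to no element of $\sigma$. The Fourier coefficients of $\partial_\Psi\B(\sigma^{\mathbf k},\Lambda)$ vanish outside $\Gamma_{\reg}(\Phi)$. So this distribution is a constant multiple of a derivative of $\B(\Phi^k,\Lambda)$ as soon as $k\ge\max_ik_i$. By \eqref{E:box},
\[
\partial_\Psi\sum_\lambda m(\lambda+\square)\prod_i\frac{B_{k_i}(t_i(v-\lambda))}{k_i!}=0
\]
for all $k_i\ge1$. Differentiation extends this to all $k_i\ge0$. Multiply by $\prod_iy_i^{k_i}$ and sum. With $y=\sum_iy_it_i\in U$, we get the identity of power series
\[
e^{\la y,v\ra}\prod_{\phi\in\Psi}\la y,\phi\ra\prod_i\frac{y_i}{e^{y_i}-1}\cdot\sum_\lambda m(\lambda+\square)e^{-\la y,\lambda\ra}=0 .
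\]
The last sum is finite, so $m(\lambda+\square)=0$ for all $\lambda$. Translates of $\square$ tile $\lambda+\cone(\sigma)$, so $m$ vanishes on this cone. Lemma \ref{L:simplicial} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weights}]
In Section \ref{S:decomp} we saw that (a) and (b) are equivalent, and that they imply (c) and the last assertion for Bernoulli series. Verlinde sums are treated in Theorem \ref{T:verlinde}. If (c) holds, Proposition \ref{P:reduce} and Lemma \ref{L:many} give (a) by induction on the dimension of the flat containing the cone.
\end{proof}

\begin{remark}\label{R:single}
Let $\tau$ be a tope of $V\neq\{0\}$, let $0\ne\lambda\in\Lambda$, and let $N>\deg\Ber(\tau)$. The weight $m=\sum_j(-1)^j\binom Nj[\tau+j\lambda,\{0\}]$ has $\A(m)=0$. The function $\lambda'\mapsto m(\lambda'+\square)$ is an $N$-th difference of a nonzero function with finite support, so it is nonzero. Hence $m$ has nonzero index on some simplicial cone. Thus $n_\beta+m$ decomposes $\B(\Phi,\Lambda)$ without satisfying condition (a) of Theorem \ref{T:weights}.
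\end{remark}

\section{Verlinde sums}\label{S:verlinde}

Let $L\supset\Lambda$ be a lattice containing $\Phi$, and attach a root of unity $\zeta_\phi$ to each element of $\Phi$. For $v\in L$ and an integer $\ell\ge1$, the Verlinde sum is
\[
\CV(\Phi)(v,\ell)=\sum_{\gamma\in\Gamma/\ell L^*}\frac{e^{2i\pi\la\gamma,v\ra/\ell}}{\prod_{\phi\in\Phi}\bigl(1-\zeta_\phi e^{-2i\pi\la\gamma,\phi\ra/\ell}\bigr)},
\]
where the terms with vanishing denominator are omitted.

For $\fa=\lambda+\fs$, let $M_\fa$ be the lattice of pairs $(v,\ell)\in L\times\Z$ with $v\in\ell\lambda+\fs$. Let $\tau$ be a tope of $\fa$. By a theorem of Szenes (\cite{Sz2}; see \cite[Theorem 2.7]{LM}), $\CV(\Phi\cap\fs)$ agrees for $\ell\geq1$ and $v\in\ell\tau$ with a quasi-polynomial $\Ver(\tau)$ on $M_\fa$. We extend it by zero. Define $P(\Psi,u)$ like $T(\Psi,u)$, with $\sum_{j\ge0}\zeta_\phi^j\delta_{j\phi}$ in place of $H(\phi)$ and $-\sum_{j<0}\zeta_\phi^j\delta_{j\phi}$ in place of $-H(-\phi)$. The function
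\[
\A_\ell(\kappa)=\Ver(\tau)(\cdot,\ell)*P(\Phi\setminus\fs,c)
\]
is supported in $\ell S(\kappa)$. Loizides and Meinrenken \cite[Theorem 4.2]{LM} prove that $\CV(\Phi)(\cdot,\ell)=\A_\ell(n_\beta)$ for generic $\beta$, whether or not the list spans $V$.

\begin{theorem}\label{T:verlinde}
Let $n$ be a locally finite weight.

\textup{(a)} If $n$ has index $1$ on all simplicial admissible cones, then $\CV(\Phi)(\cdot,\ell)=\A_\ell(n)$ for all $\ell\ge1$.

\textup{(b)} Suppose that all $\zeta_\phi=1$ and that $\CV(\Phi)(\cdot,\ell)=\A_\ell(n)$ for infinitely many $\ell$. Then $\B(\Phi,\Lambda)=\A(n)$. In particular, if $n$ is a selection and all multiplicities are at least two, each admissible cone has exactly one selected sink.
\end{theorem}

\begin{proof}
(a) We have $n\equiv n_\beta$, so it suffices to prove the analogue of \eqref{E:wall}. Consider a crossing, and put $\Psi=(\Phi\cap\fs')\setminus\fs$ and
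\[
F=\Ver(\tau)*\bigl(P(\Psi,e)-P(\Psi,-e)\bigr).
\]
We must show that $F=\Ver(\tau'_+)-\Ver(\tau'_-)$.

First, $F$ is a quasi-polynomial on $M_{\fa'}$. Indeed, let $\theta_w$ denote translation by $w$. Then $F$ is annihilated by $\prod_{\phi\in\Psi}(1-\zeta_\phi\theta_{(\phi,0)})$. For a suitable $d$, it is also annihilated by $(\theta_w^d-1)^d$ for all $w\in M_\fa$. The characters of $M_{\fa'}$ satisfying these equations have bounded finite order. By the Nullstellensatz there is a $d'$ such that $(\theta_w^{d'}-1)^{d'}F=0$ for $w$ in a basis of $M_{\fa'}$, which proves the claim.

The only flats of the list $\Phi\cap\fs'$ through $x$ are $\fa$ and $\fa'$. Let the others be at distance more than $3\epsilon$ from $x$, and let $N$ be the ball of centre $x$ and radius $\epsilon$. Apply the theorem of Loizides and Meinrenken to $\Phi\cap\fs'$, with a generic $\beta\in N$ such that $\beta_{\fa'}\in\tau'_-$. Only $\fa'$ and $\fa$ contribute on $\ell N$, where we obtain
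\[
\CV(\Phi\cap\fs')=\Ver(\tau'_-)+\Ver(\tau)*P(\Psi,e).
\]
For $v\in\ell(N\cap\tau'_+)$, the left side is $\Ver(\tau'_+)$, and $\Ver(\tau)*P(\Psi,-e)$ vanishes. The two quasi-polynomials $F$ and $\Ver(\tau'_+)-\Ver(\tau'_-)$ thus agree on an open cone, and hence everywhere.

(b) For a function $f$ on $L$, put $R_\ell f=\sum_vf(v)\delta_{v/\ell}$, and let $N_\ell=|L/\ell\Lambda|$. The Fourier coefficients of the periodic distribution $N_\ell^{-1}\ell^{-|\Phi|}R_\ell\CV(\Phi)$ are uniformly bounded, and they converge to those of $\B(\Phi,\Lambda)$. So this distribution tends to $\B(\Phi,\Lambda)$. The same argument for $\Phi\cap\fs$ shows that $N_\ell^{-1}\ell^{-|\Phi\cap\fs|}R_\ell\Ver(\tau)$ tends to $\Ber(\tau)$ on $\tau$.

This convergence holds on all of $\fa$. To see it, write $\Ver(\tau)(\ell\lambda+y,\ell)$ as a finite sum of characters of $y\in L\cap\fs$ times polynomials in $y$, with coefficients of polynomial growth in $\ell$. By Poisson summation, $R_\ell\Ver(\tau)$ differs from a polynomial density of bounded degree by a distribution that is $O(\ell^{-\infty})$. For such densities, convergence on $\tau$ implies convergence on $\fa$.

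Finally, $\ell^{-|\Phi\setminus\fs|}R_\ell P(\Phi\setminus\fs,c)$ tends to $T(\Phi\setminus\fs,c)$, by Riemann sums. The supports of the two factors stay in $\fa$ and in a fixed cone, and addition is proper on the product of these sets. Hence $N_\ell^{-1}\ell^{-|\Phi|}R_\ell\A_\ell(\kappa)$ tends to $\A(\kappa)$, with supports in $S(\kappa)$. Since $n$ is locally finite, we may pass to the limit in the sum. The last assertion follows from Theorem \ref{T:main}(b).
\end{proof}

\end{document}
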